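# A short proof of Hörmander's theorem for stochastic equations with jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hao, Peng and Zhang proved that a stochastic differential equation with jumps has a jointly smooth transition density under the full Hörmander bracket condition. We give a short proof of their theorem by applying elementary energy and commutator estimates directly to the characteristic function of the solution. The proof uses no Malliavin calculus, no lemma of Norris or Komatsu–Takeuchi type, and no pseudodifferential operators. It needs neither a density for the Lévy measure nor smoothness of the jump coefficient in the jump variable.

## 1. Introduction

### 1.1 The theorem

Let $Z=\{z\in\mathbb R^m:0<|z|<1\}$. Let $W$ be an $n$-dimensional Brownian motion, and let $\widetilde N$ be an independent compensated Poisson random measure on $(0,\infty)\times Z$ with intensity $dt\,\nu(dz)$. Let $X_t(x)\in\mathbb R^d$ solve
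$$
dX_t=b(X_t)\,dt+\sum_{k=1}^n\sigma_k(X_t)\,dW^k_t+\int_Z g(X_{t-},z)\,\widetilde N(dt,dz),\qquad X_0=x. \tag{1}
$$
We identify a vector field $V$ with the operator $V\cdot\nabla$, where $\nabla$ acts on $x$. Put
$$
A_k=\sigma_k,\qquad A_0=b-\tfrac12\sum_{k=1}^n(\sigma_k\cdot\nabla)\sigma_k,
$$
$$
g_z=g(\cdot,z),\qquad \phi_z=\mathrm{id}+g_z,\qquad D_zf=f\circ\phi_z-f .
$$
We make four assumptions.

**(H1)** The measure $\nu$ is symmetric. For some $\alpha\in(0,2)$, the matrices $S_\delta=\int_{|z|<\delta}zz^{\mathsf T}\nu(dz)$ satisfy
$$C^{-1}\delta^{2-\alpha}I\le S_\delta\le C\delta^{2-\alpha}I\qquad(0<\delta\le1).$$

**(H2)** The fields $b,\sigma_k$ are smooth, with bounded derivatives of each order $\ge1$. The function $g$ is Borel, smooth in $x$ and odd in $z$, and
$$
|g_z(0)|+\|\nabla^ig_z\|_\infty\le C_i|z|\quad(i\ge1),\qquad \inf_{x,z}\det\nabla\phi_z(x)>0 .
$$

**(H3)** There are $\beta>0$ and smooth vector fields $\widetilde A_1,\dots,\widetilde A_m$ such that $r_z=g_z-\sum_kz_k\widetilde A_k$ satisfies $|r_z|+|\nabla r_z|=O(|z|^{1+\beta})$, locally uniformly in $x$.

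**(H4)** Let $\mathcal V_0=\{A_1,\dots,A_n,\widetilde A_1,\dots,\widetilde A_m\}$ and
$$\mathcal V_{j+1}=\{[U,V]:U\in\mathcal V_0\cup\{A_0\},\ V\in\mathcal V_j\}.$$
For some $j_0$, the fields in $\mathcal V_0\cup\dots\cup\mathcal V_{j_0}$ span $\mathbb R^d$ at every point.

The coefficients may grow linearly, the Brownian part may vanish, and no uniform lower bound is required in (H4). The generator of (1) is
$$
\mathcal Af=\tfrac12\sum_{k=1}^nA_k^2f+A_0f+\int_Z(D_zf-g_z\cdot\nabla f)\,\nu(dz).
$$
By symmetry, the integral equals $\mathrm{p.v.}\int D_zf\,\nu(dz)$. The adjoint $\mathcal A^*$ is written out in Lemma 2.

**Theorem 1.** *Assume (H1)–(H4). There is a nonnegative function $\rho\in C^\infty((0,\infty)\times\mathbb R^d\times\mathbb R^d)$ such that $X_t(x)$ has law $\rho_t(x,y)\,dy$ for all $t>0$ and $x\in\mathbb R^d$. It satisfies*
$$
\partial_t\rho_t(x,y)=\mathcal A\rho_t(\cdot,y)(x)=\mathcal A^*\rho_t(x,\cdot)(y),
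$$
*and $\rho_t(x,y)\,dy\to\delta_x$ weakly as $t\downarrow0$.*

**This contains the main theorem of Hao, Peng and Zhang** [HPZ, Theorem 1.1], which has the same conclusion. There $m=n=d$, $\nu(dz)=|z|^{-d-\alpha}dz$, and $g(x,\cdot)$ is supported in the unit ball. So $\nu$ can be restricted to $Z$, and (H1) holds. Their bracket condition is (H4), with $\widetilde A_k=\partial_{z_k}g(\cdot,0)$.

Their hypotheses $(\mathrm H_\infty)$ and $(\mathrm H_g^{\rm o})$ state everything in (H2) except the bound on $g_z(0)$. They also require
$$|\nabla_zg(x,z)-\nabla_zg(x,0)|\le C_x|z|^{\beta_0},$$
with $\beta_0>0$ and $C_x$ continuous in $x$. Since $g(x,0)=0$, integration gives $|r_z(x)|\le C_x|z|^{1+\beta_0}$. In particular $|g_z(0)|\le C|z|$, so (H2) holds.

Finally, $\widetilde A_k$ is the locally uniform limit of $g_{se_k}/s$ as $s\to0$, and the derivatives of these fields are bounded uniformly in $s$. Hence $\widetilde A_k$ is smooth and $|\nabla^2r_z|\le C|z|$. Taylor's formula with step $s\le1$ gives $|\nabla r_z|\le C(s^{-1}|z|^{1+\beta_0}+s|z|)$ on compact sets. Taking $s=|z|^{\beta_0/2}$ proves (H3) with $\beta=\beta_0/2$.

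### 1.2 Previous work

For diffusions the theorem comes from Hörmander [Hö]. Kohn [Ko] gave a proof with pseudodifferential operators. Malliavin [Ma] gave a probabilistic proof, later simplified by Norris [No] and Hairer [Ha].

For jump processes, Bismut [Bi] and Picard [Pi] developed variational calculi. Conditions like (H1) go back to [Pi]. Results under bracket conditions are due to Komatsu and Takeuchi [KT], Takeuchi [Ta], Cass [Ca], Kunita [Ku] and X. Zhang [Z1, Z2]. The introduction of [HPZ] discusses their scope and reports a gap in the key estimate of [KT], repaired in a different form in [Z1]. Analytic methods have been used for particular kinetic models, for example in [MX].

The theorem with all three kinds of brackets and a pointwise spanning condition is proved in [HPZ]. That proof uses:

- Bismut's calculus on Wiener–Poisson space, with bounds on Malliavin derivatives of all orders;
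- the semimartingale estimates of [Z1] and a new refinement of them;
- conditioning on the large jumps, an exit-time estimate, and a comparison of Laplace transforms, in order to invert the Malliavin matrix.

Ren and H. Zhang obtained related results by the lent particle method; see the account in [Zh]. The paper [Zh] itself treats smooth, non-stable Lévy densities, again through the Malliavin matrix and a Norris-type inequality. I know of no earlier proof of the theorem that avoids such machinery.

### 1.3 What is new

The contribution is the proof. The extra generality, which includes cylindrical noise, comes at no cost.

The characteristic function $u_\xi(t,x)=\mathbb E e^{i\xi\cdot X_t(x)}$ solves the backward equation. As a function of $x$ it oscillates at frequency about $|\xi|$, so taking its gradient multiplies its size by about $|\xi|$. We show that the equation forces differentiation along each bracket to cost a strictly smaller power of $|\xi|$. Since the brackets span, $u_\xi$ must decay faster than every power of $|\xi|$.

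We measure size by a single exponent shared by all compact sets, while constants may depend on the set. Enlarging a compact set then costs nothing. This deals at once with nonlocality, growth of the coefficients, and the lack of uniformity in (H4).

The induction over brackets follows Kohn's scheme [Ko], with one interpolation inequality in place of the pseudodifferential calculus. Step 1 of Section 4 is a Bernstein-type gradient estimate in the form of [BE]. Splitting the jumps at a small threshold also occurs in [Z1, HPZ], and the suppression of explicit exponents is in the spirit of [Ha].

The only probabilistic inputs are Itô's formula, the Markov property and the classical theorem on stochastic flows, stated in Section 3. None of them involves any nondegeneracy of the noise.

## 2. Two computations with the generator

Let $Q=(0,\infty)\times\mathbb R^d$ and $L=\mathcal A-\partial_t$. Functions are complex valued. The vector fields $U,V$ below are real, smooth and independent of $t$.

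All pointwise estimates are on compact sets. Constants may depend on the compact set, on cutoff functions and on the vector fields. They never depend on $\xi$, $z$ or $\delta$.

By (H2), $(\nabla\phi_z)^{-1}$ is uniformly bounded, so $\phi_z$ is a diffeomorphism by Hadamard's global inverse function theorem. The maps $\phi_z^{\pm1}$ are uniformly Lipschitz and $\phi_z(0)$ is bounded. Thus they send each compact set into a compact set independent of $z$. By Taylor's formula,
$$
(D_zf-g_z\cdot\nabla f)(x)=\int_0^1(1-s)\,\nabla^2f\big(x+sg_z(x)\big)[g_z(x),g_z(x)]\,ds. \tag{2}
$$
This expression and all its $x$-derivatives are $O(|z|^2)$. So we may differentiate under the integral defining $\mathcal A$, and for every closed ball $K$ there is a closed ball $K'$ with
$$
\|\mathcal Af\|_{C^k(K)}\le C_k\|f\|_{C^{k+2}(K')}. \tag{3}
$$

**Lemma 2 (the adjoint).** *For smooth $f$, put $V^*f=-\operatorname{div}(fV)$ and $f_z=(f/\det\nabla\phi_z)\circ\phi_z^{-1}$. Then*
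$$
\mathcal A^*f=\tfrac12\sum_{k=1}^n(A_k^*)^2f+A_0^*f+\int_Z\big(f_z-f+\operatorname{div}(fg_z)\big)\,\nu(dz)
$$
*is a continuous function. If $f,\psi$ are smooth and one of them has compact support, then $\int f\,\mathcal A\psi=\int\psi\,\mathcal A^*f$. For each $\chi\in C_c^\infty(Q)$ there are $C$ and a compact set $K\subset Q$ such that*
$$
\Big|\int_Q\chi\,LF\Big|\le C\int_K|F|\qquad\text{for all }F\in C^\infty(Q). \tag{4}
$$

*Proof.* If $x=\phi_z^{-1}(y)$, then
$$x=y-g_z(y)+O(|z|^2),\qquad \det\nabla\phi_z(x)=1+\operatorname{div}g_z(y)+O(|z|^2).$$
Hence $f_z-f+\operatorname{div}(fg_z)=O(|z|^2)$, and the integral converges locally uniformly. The duality follows from $\int f\,(\psi\circ\phi_z)=\int f_z\psi$, integration by parts and Fubini's theorem. Finally, $(\mathcal A^*+\partial_t)\chi$ is bounded and has compact support in $Q$, which gives (4). ∎

Collect the increments in the noise directions into one vector:
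$$
Dv=\big(A_1v,\dots,A_nv,(D_zv)_{z\in Z}\big)\in\mathbb C^n\oplus L^2(\nu).
$$
Thus $|Dv|^2=\sum_{k\ge1}|A_kv|^2+\int|D_zv|^2\nu(dz)$ at each point of $Q$. The Leibniz rule and the identity $D_z(vw)=wD_zv+vD_zw+D_zv\,D_zw$ give
$$
L(v\bar w)=(Lv)\bar w+v\,\overline{Lw}+\langle Dv,Dw\rangle . \tag{5}
$$
Commutator errors will be controlled by the function
$$
M(v)=\Big(|\nabla v|^2+\sum_{j=1}^d|D\partial_jv|^2\Big)^{1/2}.
$$

**Lemma 3 (commutators).** *Let $V$ be a vector field. Put $V_k=[A_k,V]$ and $R_z=[D_z,V]-[g_z,V]$. Then*
$$
[L,V]=[A_0,V]+\sum_{k=1}^n\big(A_kV_k-\tfrac12[A_k,V_k]\big)+\int_ZR_z\,\nu(dz). \tag{6}
$$
*On each compact set there is $C$ such that, for all smooth $v$,*
$$
\Big(\int_Z\frac{|R_zv|^2}{|z|^2}\,\nu(dz)\Big)^{1/2}+|DVv|+|[L,V]v|\le C\,M(v). \tag{7}
$$

*Proof.* Formula (6) follows from $[A_k^2,V]=A_kV_k+V_kA_k=2A_kV_k-[A_k,V_k]$. By the chain rule,
$$
[D_z,V]v=G_z\cdot(\nabla v+D_z\nabla v),\qquad G_z=V\circ\phi_z-V-(V\cdot\nabla)g_z .
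$$
Here $G_z=[g_z,V]+O(|z|^2)$, and in particular $G_z=O(|z|)$. Therefore
$$
|R_zv|\le C\big(|z|^2|\nabla v|+|z|\,|D_z\nabla v|\big),
$$
which bounds the first term in (7). For the second, use $D_zV=O(|z|)$ and
$$
A_kVv=V\cdot A_k\nabla v+(A_kV)\cdot\nabla v,\qquad 
D_zVv=(V\circ\phi_z)\cdot D_z\nabla v+(D_zV)\cdot\nabla v,
$$
where $A_k$ and $D_z$ act on vectors componentwise. The third bound follows from (6): we have $|A_kV_kv|\le|DV_kv|\le CM(v)$, and $\int|R_zv|\,\nu(dz)\le CM(v)$ by Cauchy–Schwarz. ∎

## 3. The characteristic function

A *family* $v=(v_\xi)$ is a collection of functions on $Q$ indexed by $\xi\in\mathbb R^d$. Write $\lambda=|\xi|$ and let $\lambda\to\infty$. Define
$$
\operatorname{ord}v=\inf\big\{a\in\mathbb R:\ \|v_\xi\|_{L^2(K)}=O(\lambda^a)\ \text{ for every compact }K\subset Q\big\}.
$$
The order of a finite sum is at most the largest order of its terms. By Cauchy–Schwarz, $\int_K|v||w|=O(\lambda^c)$ whenever $c>\operatorname{ord}v+\operatorname{ord}w$.

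Call a family of smooth functions *tame* if there is $c$ such that $\operatorname{ord}\nabla^kv\le c+k$ for all $k\ge0$. Tameness is preserved by applying a vector field and by multiplying by a power of $\lambda$.

**Lemma 4.** *If $v$ is tame, then $\operatorname{ord}\nabla v\le\operatorname{ord}v+1$.*

*Proof.* For $\chi\in C_c^\infty(Q)$, Plancherel's theorem in $x$ and Hölder's inequality give
$$\|\nabla(\chi v)\|_2\le\|\chi v\|_2^{1-1/k}\,\|\nabla^k(\chi v)\|_2^{1/k}.$$
Hence $\operatorname{ord}\nabla v\le(1-\frac1k)\operatorname{ord}v+\frac{c+k}k$ for $k\ge2$. Let $k\to\infty$. ∎

We use the classical theorem on stochastic flows [FK], in the form given in [LM, Theorem 2.1(1)]. Its hypotheses follow directly from (H2) and $\int|z|^2\nu(dz)<\infty$.

**Flow theorem.** *The solution of (1) has a version for which, almost surely, every $X_t$ is a smooth diffeomorphism of $\mathbb R^d$. For all $T<\infty$ and $k\ge0$, the random variable*
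$$
\sup_{t\le T}\ \sup_{x\in\mathbb R^d}\ \frac{|\nabla^kX_t(x)|+|\nabla^k(X_t^{-1})(x)|}{1+|x|^2}
$$
*has finite moments of all orders.*

Since $(\nabla X_t)^{-1}=\nabla(X_t^{-1})\circ X_t$, the supremum of $|(\nabla X_t(x))^{-1}|$ over a compact set of $(t,x)$ also has moments of all orders.

**Lemma 5.** *Let $u_\xi(t,x)=\mathbb E e^{i\xi\cdot X_t(x)}$.*

*(a) We have $u_\xi\in C^\infty(Q)$ and $Lu_\xi=0$. On compact sets, $|\partial_t^l\nabla^ku_\xi|\le C_{k,l}(1+|\xi|)^{2l+k}$. In particular, $u$ is tame and $\operatorname{ord}u\le0$.*

*(b) We have $\operatorname{ord}u\le\operatorname{ord}\nabla u-1$.*

*Proof.* (a) For $l=0$, differentiate under the expectation and use the flow theorem. This also shows that $u_\xi(t,\cdot)$ belongs to the class $\mathcal P$ of smooth functions whose derivatives all have polynomial growth. By (2), $\mathcal A$ preserves $\mathcal P$. For $f\in\mathcal P$, Itô's formula gives
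$$
\mathbb Ef(X_s(x))=f(x)+\int_0^s\mathbb E\,\mathcal Af(X_r(x))\,dr. \tag{8}
$$
So $u_\xi$ is continuous in $t$. By the bounds for $l=0$ and the Arzelà–Ascoli theorem, $t\mapsto u_\xi(t,\cdot)$ is continuous into $C^\infty(\mathbb R^d)$.

Apply (8) to $f=u_\xi(t,\cdot)$ and use the Markov property. This shows that the right $t$-derivative of $u_\xi$ is $\mathcal Au_\xi$, which is continuous by (3). Hence $\partial_tu_\xi=\mathcal Au_\xi$. Iterating with (3) gives smoothness, the identity $\partial_t^lu_\xi=\mathcal A^lu_\xi$, and the remaining bounds.

(b) We use nonstationary phase. Fix $\chi\in C_c^\infty(Q)$. The random vector field $Y=(\nabla X_t)^{-1}\xi/\lambda$ satisfies $Ye^{i\xi\cdot X_t}=i\lambda e^{i\xi\cdot X_t}$. Integrating by parts $q$ times in $x$ gives
$$
\Big|\int\chi u_\xi e^{-i\eta\cdot x}dx\Big|
=\lambda^{-q}\Big|\mathbb E\int e^{i\xi\cdot X_t}(Y^*)^q\big(\chi e^{-i\eta\cdot x}\big)dx\Big|
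\le C_q\Big(\frac{1+|\eta|}{\lambda}\Big)^q .
$$
Here we used that $Y$ and its derivatives have moments of all orders on $\operatorname{supp}\chi$, uniformly in $\xi$.

Fix $\varepsilon\in(0,1)$. Apply Plancherel's theorem in $x$, splitting at $|\eta|=\lambda^{1-\varepsilon}$:
$$
\|\chi u\|_2\le\lambda^{\varepsilon-1}\|\nabla(\chi u)\|_2+O(\lambda^{d/2-q\varepsilon}).
$$
As $\chi$, $q$ and $\varepsilon$ are arbitrary, $\operatorname{ord}u\le\max\{\operatorname{ord}u,\operatorname{ord}\nabla u\}-1$. This proves (b) when $\operatorname{ord}u$ is finite. If $\operatorname{ord}u=-\infty$, there is nothing to prove. ∎

## 4. The commutator argument

**Proposition 6.** *Let $u$ be any tame family with $Lu=0$ and $\operatorname{ord}u\le0$. Then $\operatorname{ord}\nabla u<1$.*

*Proof.* By Lemma 4, $\operatorname{ord}\nabla u\le1$ and $\operatorname{ord}\nabla^2u\le2$. Call a vector field $V$ **good** if $\operatorname{ord}Vu<1$. We show that every field in every $\mathcal V_j$ is good.

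**Step 1. Energy estimates.** By (5),
$$
|Dv|^2=L|v|^2-2\operatorname{Re}(\bar v\,Lv). \tag{9}
$$
Multiply by a nonnegative cutoff and use (4). For every compact $K\subset Q$ there is a compact $K'\subset Q$ such that
$$
\int_K|Dv|^2\le C\int_{K'}\big(|v|^2+|v||Lv|\big). \tag{10}
$$
In particular, $\operatorname{ord}|Du|\le0$.

Write $M=M(u)$. For every vector field $V$ we have $LVu=[L,V]u$, so $|LVu|\le CM$ by (7). Summing (9) over $v=\partial_ju$ gives
$$
M^2\le L|\nabla u|^2+CM|\nabla u|\le L|\nabla u|^2+\tfrac12M^2+C|\nabla u|^2 .
$$
Absorb $\frac12M^2$ and use (4) again to get $\operatorname{ord}M\le1$. Then apply (10) to $v=Vu$. Altogether,
$$
\operatorname{ord}|Du|\le0,\qquad \operatorname{ord}M\le1,\qquad \operatorname{ord}|DVu|\le\tfrac12(1+\operatorname{ord}Vu). \tag{11}
$$

**Step 2. The fields in $\mathcal V_0$ are good.** For $A_1,\dots,A_n$ this follows from $|A_ku|\le|Du|$.

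We approximate $\widetilde A_k$ by an average of jumps. For $0<\delta\le1$, set
$$
h(z)=(S_\delta^{-1}z)_k\,\mathbf 1_{|z|<\delta},\qquad B_{k,\delta}=\int_Zh(z)D_z\,\nu(dz).
$$
Then $\int h(z)\,z\,\nu(dz)=e_k$ and $\|h\|_{L^2(\nu)}^2=(S_\delta^{-1})_{kk}\le C\delta^{\alpha-2}$. By Cauchy–Schwarz and (H1), for $\gamma\ge0$,
$$
|B_{k,\delta}v|\le C\delta^{\alpha/2-1}|Dv|,\qquad 
\int|h||z|^{1+\gamma}d\nu\le C\delta^\gamma,\qquad 
\int h^2|z|^2d\nu\le C\delta^{\alpha}. \tag{12}
$$
Since $g_z=\sum_lz_l\widetilde A_l+r_z$,
$$
\widetilde A_ku=B_{k,\delta}u-\int h\,r_z\cdot\nabla u\,d\nu-\int h\,(D_zu-g_z\cdot\nabla u)\,d\nu .
$$
For small $|z|$, the maps $\mathrm{id}+sg_z$ with $0\le s\le1$ are injective and have Jacobian determinant at least $\frac12$. So (2) and a change of variables give
$$\|D_zu-g_z\cdot\nabla u\|_{L^2(K)}\le C|z|^2\|\nabla^2u\|_{L^2(K')}.$$
By (12), (H3) and Minkowski's inequality, for small $\delta$,
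$$
\|\widetilde A_ku\|_{L^2(K)}\le C\Big(\delta^{\alpha/2-1}\|Du\|_{L^2(K)}+\delta^\beta\|\nabla u\|_{L^2(K)}+\delta\|\nabla^2u\|_{L^2(K')}\Big).
$$
Taking $\delta=\lambda^{-1-\alpha/2}$ gives
$$\operatorname{ord}\widetilde A_ku\le\max\{1-\alpha^2/4,\ 1-\beta,\ 1-\alpha/2\}<1.$$

**Step 3. A weak test for goodness.** Call a family $f$ **negligible** if there is $c<2$ such that
$$
\int_Q\chi\,f\,\overline{\partial_ju}=O(\lambda^c)\qquad\text{for all }\chi\in C_c^\infty(Q)\text{ and }1\le j\le d.
$$
Negligible families form a vector space, and it contains every family of order less than $1$. Moreover, *if $Uu$ is negligible, then the vector field $U$ is good*, because
$$
\int\chi|Uu|^2=\sum_j\int(\chi U^j)\,Uu\,\overline{\partial_ju}=O(\lambda^c).
$$

Now fix a good field $V$. Choose $\kappa\in(0,\frac14]$ with $\operatorname{ord}Vu\le1-4\kappa$. For the rest of the proof, put $\delta=\lambda^{-\kappa}$. By (11) and Lemma 4,
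$$
\operatorname{ord}|DVu|\le1-2\kappa,\qquad \operatorname{ord}\nabla(Vu)\le2-4\kappa. \tag{13}
$$

*Claim. Let $B$ be a linear operator on $C^\infty(Q)$, possibly depending on $\xi$, such that $|Bv|\le C\delta^{-1}|Dv|$ pointwise for all $v$. Then $[B,V]u$ is negligible.*

Indeed, $\operatorname{ord}BVu\le1-\kappa$ by (13), so $BVu$ is negligible. For $VBu$, integrate by parts and commute $V$ with $\partial_j$:
$$
\Big|\int\chi\,(VBu)\,\overline{\partial_ju}\Big|\le C\int_{\operatorname{supp}\chi}|Bu|\,\big(|\nabla(Vu)|+|\nabla u|\big).
$$
By (11) and (13), the two factors have orders at most $\kappa$ and $2-4\kappa$. These add up to less than $2$, which proves the claim.

**Step 4. Brackets with the noise fields.** For $1\le k\le n$, the claim with $B=A_k$ shows that $[A_k,V]$ is good.

By (12), the claim also applies to $B_{k,\delta}$. Since $[D_z,V]=[g_z,V]+R_z$,
$$
[\widetilde A_k,V]u=[B_{k,\delta},V]u-\int h\,[r_z,V]u\,d\nu-\int h\,R_zu\,d\nu .
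$$
The first integral is bounded by $C\delta^\beta|\nabla u|$, by (H3) and (12). The second is bounded by $C\delta^{\alpha/2}M$, by Cauchy–Schwarz, (7) and (12). Both have order less than $1$. Hence $[\widetilde A_k,V]u$ is negligible, and $[\widetilde A_k,V]$ is good.

**Step 5. The bracket with the drift.** Let $B=\int_{|z|\ge\delta}D_z\,\nu(dz)$. Since $\nu(|z|\ge\delta)\le C\delta^{-2}$, Cauchy–Schwarz shows that the claim applies to $B$. Since $[g_z,V]$ is odd in $z$, we have $\int_{|z|\ge\delta}R_z\,d\nu=[B,V]$. Thus (6) and $Lu=0$ give
$$
[A_0,V]u=LVu-\sum_{k=1}^n\big(A_kV_ku-\tfrac12[A_k,V_k]u\big)-[B,V]u-\int_{|z|<\delta}R_zu\,d\nu .
$$
Each of the four terms on the right is negligible.

1. Apply (5) with $v=Vu$ and $w=\partial_ju$, and then use (4). Since $|w|+|Lw|+|Dw|\le CM$, for some compact $K$ we get
$$
\Big|\int\chi\,(LVu)\,\overline{\partial_ju}\Big|\le C\int_K\big(|Vu|+|DVu|\big)\,M .
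$$
The two factors have orders at most $1-2\kappa$ and $1$, so $LVu$ is negligible.

2. Step 4, used twice, shows that $V_k=[A_k,V]$ and $[A_k,V_k]$ are good. By (11), $\operatorname{ord}A_kV_ku\le\operatorname{ord}|DV_ku|<1$. So the sum has order less than $1$.

3. The term $[B,V]u$ is negligible by the claim.

4. By Cauchy–Schwarz, (7) and (H1), the last integral is bounded by $C\delta^{1-\alpha/2}M$. This has order less than $1$.

Hence $[A_0,V]$ is good.

**Step 6. Conclusion.** By Steps 2, 4 and 5 and induction, every field in the finite set $\mathcal V=\mathcal V_0\cup\dots\cup\mathcal V_{j_0}$ is good. By (H4), on each compact set
$$|\nabla u|^2\le C\sum_{V\in\mathcal V}|Vu|^2.$$
Therefore $\operatorname{ord}\nabla u\le\max_{V\in\mathcal V}\operatorname{ord}Vu<1$. ∎

## 5. Proof of Theorem 1

Let $u_\xi$ be the characteristic function, and let $a=\operatorname{ord}u\le0$. Suppose that $a$ is finite. By Lemma 5(a), Proposition 6 applies to $\lambda^{-a}u$ and gives $\operatorname{ord}\nabla u<a+1$. This contradicts Lemma 5(b). Hence
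$$\operatorname{ord}u=-\infty.$$

For $\chi\in C_c^\infty(Q)$ and integers $s\ge0$, the Sobolev norms in $(t,x)$ satisfy
$$\|\chi u_\xi\|_{H^s}^2\le\|\chi u_\xi\|_{L^2}\,\|\chi u_\xi\|_{H^{2s}}.$$
The last factor is $O(\lambda^{4s})$ by Lemma 5(a). By Sobolev embedding, every $(t,x)$-derivative of $u_\xi$ therefore decays faster than every power of $|\xi|$, locally uniformly on $Q$. So
$$
\rho_t(x,y)=(2\pi)^{-d}\int_{\mathbb R^d}e^{-i\xi\cdot y}\,u_\xi(t,x)\,d\xi
$$
is smooth in $(t,x,y)$. By Fourier inversion it is the density of $X_t(x)$. Being continuous, it is nonnegative everywhere.

By (2) and Fubini's theorem, we may apply $L$ under the integral. Since $Lu_\xi=0$, this gives $\partial_t\rho_t(x,y)=\mathcal A\rho_t(\cdot,y)(x)$.

For $\psi\in C_c^\infty(\mathbb R^d)$, formula (8) and Lemma 2 give
$$
\int\psi(y)\,\partial_t\rho_t(x,y)\,dy=\int\mathcal A\psi(y)\,\rho_t(x,y)\,dy=\int\psi(y)\,\mathcal A^*\rho_t(x,\cdot)(y)\,dy .
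$$
Both $\partial_t\rho_t(x,\cdot)$ and $\mathcal A^*\rho_t(x,\cdot)$ are continuous, so they are equal everywhere.

Finally, $X_t(x)\to x$ almost surely as $t\downarrow0$, so $\rho_t(x,y)\,dy\to\delta_x$ weakly. ∎

**Scope.** This proves [HPZ, Theorem 1.1] in full. That paper also contains short-time bounds and, under additional uniform hypotheses, perturbation results for large jumps. These are separate statements and are not treated here.

## References

Theorem numbers for [HPZ] and [LM] refer to the arXiv versions.

[BE] D. Bakry and M. Émery, Diffusions hypercontractives, *Séminaire de Probabilités XIX*, Lecture Notes in Math. 1123 (1985), 177–206.

[Bi] J.-M. Bismut, Calcul des variations stochastique et processus de sauts, *Z. Wahrsch. Verw. Gebiete* 63 (1983), 147–235.

[Ca] T. Cass, Smooth densities for solutions to stochastic differential equations with jumps, *Stochastic Process. Appl.* 119 (2009), 1416–1435.

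[FK] T. Fujiwara and H. Kunita, Stochastic differential equations of jump type and Lévy processes in diffeomorphisms group, *J. Math. Kyoto Univ.* 25 (1985), 71–106.

[Ha] M. Hairer, On Malliavin's proof of Hörmander's theorem, *Bull. Sci. Math.* 135 (2011), 650–666.

[Hö] L. Hörmander, Hypoelliptic second order differential equations, *Acta Math.* 119 (1967), 147–171.

[HPZ] Z. Hao, X. Peng and X. Zhang, Hörmander's hypoelliptic theorem for nonlocal operators, *J. Theoret. Probab.* 34 (2021); arXiv:1901.06621.

[Ko] J. J. Kohn, Pseudo-differential operators and hypoellipticity, *Proc. Sympos. Pure Math.* 23 (1973), 61–69.

[KT] T. Komatsu and A. Takeuchi, On the smoothness of PDF of solutions to SDE of jump type, *Int. J. Differ. Equ. Appl.* 2 (2001), 141–197.

[Ku] H. Kunita, Nondegenerate SDEs with jumps and their hypoelliptic properties, *J. Math. Soc. Japan* 65 (2013), 993–1035.

[LM] J.-M. Leahy and R. Mikulevičius, On some properties of space inverses of stochastic flows, *Stoch. Partial Differ. Equ. Anal. Comput.* 3 (2015); arXiv:1411.6277.

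[Ma] P. Malliavin, Stochastic calculus of variation and hypoelliptic operators, *Proc. Intern. Symp. SDE (Kyoto, 1976)*, Wiley, 1978, 195–263.

[MX] Y. Morimoto and C.-J. Xu, Hypoellipticity for a class of kinetic equations, *J. Math. Kyoto Univ.* 47 (2007), 129–152.

[No] J. Norris, Simplified Malliavin calculus, *Séminaire de Probabilités XX*, Lecture Notes in Math. 1204 (1986), 101–130.

[Pi] J. Picard, On the existence of smooth densities for jump processes, *Probab. Theory Related Fields* 105 (1996), 481–511.

[Ta] A. Takeuchi, The Malliavin calculus for SDE with jumps and the partially hypoelliptic problem, *Osaka J. Math.* 39 (2002), 523–559.

[Z1] X. Zhang, Fundamental solutions of nonlocal Hörmander's operators, *Commun. Math. Stat.* 4 (2016), 359–402.

[Z2] X. Zhang, Fundamental solutions of nonlocal Hörmander's operators II, *Ann. Probab.* 45 (2017), 1799–1841.

[Zh] H. Zhang, Varadhan estimates for densities of Wiener–Poisson functionals and applications, arXiv:2612.03277.
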